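\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Properties}{Properties}
\newtheorem{Example}{Example}

\title{Small unique range sets ignoring multiplicities for polynomials
and non-archimedean entire functions\footnotetext{
     \noindent\begin{minipage}[t]{4.6in}
       {\small
       2020 {\it Mathematics Subject Classification:\/} Primary 30G06;
       Secondary 30D35, 30C10, 12J25.\\
       Key words and phrases: unique range set, shared set,
       non-archimedean entire function, critical point, Kuo-Lu lemma.}
       \end{minipage}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In this paper we determine the least number of points of a
set $S$ such that a non-constant complex polynomial is determined by
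its preimage of $S$, with no information on multiplicities or on the
degree. This number is three. The same holds for entire functions on a
non-archimedean field of residue characteristic zero. For $p$-adic
entire functions we give explicit sets of five points. In all three
cases the best bound that we know in the literature is nine.
\end{abstract}

\section{Introduction}

\noindent Gross and Yang in \cite{Gross-Yang} studied {\em unique range
sets}, that is, sets $S$ such that a non-constant function $f$ of a
given class can be recovered from $f^{-1}(S)$. There are two versions of
this notion, according to whether the points of $f^{-1}(S)$ are given
with their multiplicities or not. In the second case $S$ is called a
{\em unique range set ignoring multiplicities}, in short an {\em ursim}.
The basic problem for each class of functions is to find how small such
a set can be. We consider it for polynomials and for entire functions on
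a complete algebraically closed non-archimedean field of characteristic
zero. These two classes have been studied together since Adams and
Straus \cite{Adams-Straus} showed that their members are determined by
two fibres, given separately.

\medskip

\noindent When multiplicities are counted the answer is known. Boutabaa,
Escassut and Haddad \cite{BEH} proved that a finite set is a unique
range set for polynomials if and only if no affine map other than the
identity preserves it. Cherry and Yang \cite{Cherry-Yang} extended this
to non-archimedean entire functions. Hence the smallest sets have three
points. Both proofs start from an identity $P(f)=cP(g)$, where $P$ is
the polynomial with zero set $S$. There is no such identity at our
disposal when multiplicities are ignored.

\medskip

\noindent For complex polynomials {\em of the same degree} Ostrovskii,
Pakovitch and Zaidenberg \cite{OPZ} showed that $f^{-1}(S)=g^{-1}(S)$
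forces $f$ and $g$ to differ by a symmetry of $S$, provided that $S$ is
compact and has at least two points. Polynomials of arbitrary degrees
were treated by Dinh \cite{Dinh} for compact sets of positive capacity
and by Pakovich \cite{Pakovich} for all infinite compact sets. For
finite sets Theorem~1 of \cite{Pakovich} requires the common preimage to
have at least $\mathrm{l.c.m.}(\deg f,\deg g)$ points, and for a fixed
$S$ this excludes most pairs of degrees. Using Nevanlinna theory,
Escassut, Haddad and Vidal \cite{EHV} constructed in 1999 ursims of $n$
points, for polynomials and for non-archimedean entire functions, for
every $n\geq 9$ (see \cite{Hu-Yang} for an account of these methods). We
know of no smaller example.

\medskip

\noindent In this paper we construct ursims of every cardinality $n\geq
3$ for complex polynomials, and for entire functions when the residue
characteristic is zero. No set of one or two points is an ursim, so this
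solves the problem for these classes. The proof compares the discs on
which the two functions take values near $S$, by counting their critical
points. In positive residue characteristic this count fails. There we
use a different argument, which gives every cardinality $n\geq 5$ and
leaves the cardinalities three and four undecided.

\section{Entire functions, discs and reduction}

\noindent Throughout the paper $K$ is an algebraically closed field of
characteristic zero, complete with respect to a non-trivial
non-archimedean absolute value. Its residue field $k$ is algebraically
closed, hence infinite. We write $\bar a\in k$ for the residue of an
element $a$ with $|a|\leq 1$. An {\em entire function} is a power series
which converges on the whole of $K$. We use the standard consequences of
the theory of Newton polygons, for which we refer to \cite{Cherry} and
to Chapter~6 of \cite{Robert}.

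\medskip

\noindent By a {\em closed disc} or an {\em open disc} we mean a set
$\{|z-c|\leq r\}$ or $\{|z-c|<r\}$ respectively, where $r\in |K^*|$. Two
discs which meet are nested. A closed disc $B$ of radius $r$ is a
disjoint union of open discs of radius $r$, called the {\em residue
discs} of $B$. Every closed disc strictly contained in $B$ lies in one
of them. The residue discs of the closed unit disc are the sets
$U_w=\{z:\ |z|\leq 1,\ \bar z=w\}$, where $w\in k$.

\medskip

\noindent Let $h=\sum_{i\geq 0} h_i(z-c)^i$ be a non-constant entire
function and let $D$ be the closed (resp.\ open) disc with center $c$
and radius $r$. Put
$$ s(r)=\max_{i\geq 1}|h_i|r^i $$
and let $\deg_D h$ be the largest (resp.\ smallest) $i\geq 1$ at which
the maximum is attained. Then $h(D)$ is the closed (resp.\ open) disc
with center $h(c)$ and radius $s(r)$. Every value in $h(D)$ is taken
exactly $\deg_D h$ times in $D$, counting multiplicities.

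\medskip

\noindent Let $\Delta$ be a closed disc. The function $s(r)$ is
continuous and increases strictly from $0$ to $+\infty$, and the group
$|K^*|$ is divisible. Therefore the closed discs $B$ with $h(B)=\Delta$
are pairwise disjoint and cover $h^{-1}(\Delta)$. We call them the {\em
components} of $h^{-1}(\Delta)$.

\begin{Properties}\label{P}
Let $h$ be a non-constant entire function.
\begin{enumerate}
\item Let $B$ be a component of $h^{-1}(\Delta)$. Then $h$ maps every
residue disc of $B$ onto a residue disc of $\Delta$. For every residue
disc $V$ of $\Delta$, the sum of $\deg_U h$ over the residue discs $U$
of $B$ with $h(U)=V$ equals $\deg_B h$.
\item Suppose that $h$ maps the closed unit disc onto itself. Reducing
its coefficients we get a non-constant polynomial $H\in k[z]$. For
$w\in k$ we have $h(U_w)=U_{H(w)}$, and $\deg_{U_w}h$ is the
multiplicity of $w$ as a root of $H-H(w)$.
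\item Suppose that $h$ maps an open disc $U$ of radius $1$ onto $U_0$.
Let $b\in U_0$ and let $\alpha_1,\dots,\alpha_m$ be the zeros of $h-b$
in $U$, repeated according to multiplicity. Then
$$ |h(z)-b|=\prod_{i=1}^m|z-\alpha_i| \qquad\mbox{for $z\in U$.} $$
\end{enumerate}
\end{Properties}

\noindent \textbf{Proof.} The description of $h(D)$ gives the first
assertion of (1). The second follows by counting in $B$ the solutions of
$h=v$ for one $v\in V$. For (2) we expand $h$ at a point of $U_w$ and
reduce the coefficients. In (3) the function $(h-b)/\prod(z-\alpha_i)$
has no zeros in $U$, so its absolute value is constant on $U$. The
constant is $1$, because both $|h-b|$ and $\prod|z-\alpha_i|$ have
supremum $1$ on $U$.

\section{Shared sets and growth}
\label{growth}

\noindent For a non-zero entire function $h=\sum h_iz^i$ put
$$ L_r(h)=\log\max_i|h_i|r^i . $$
This is a non-decreasing function of $r$, and it tends to $+\infty$ if
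$h$ is not constant. We have $L_r(h_1h_2)=L_r(h_1)+L_r(h_2)$, so $L_r$
extends to quotients of entire functions. With the convention
$L_r(0)=-\infty$ we also have
$$ L_r(h_1+h_2)\leq\max\bigl(L_r(h_1),L_r(h_2)\bigr), \qquad
   L_r(h')\leq L_r(h)-\log r . $$
In what follows $r$ is large and $O(1)$ denotes a quantity bounded
independently of $r$. If $h_1$ divides a non-zero entire function $h_2$,
then $L_r(h_1)\leq L_r(h_2)+O(1)$ by monotonicity. Divisibility of
entire functions is read off from their zeros, and an entire function
without zeros is constant.

\medskip

\noindent Let $S\subset K$ be a set of $n\geq 1$ points. Two
non-constant entire functions $f$, $g$ {\em share} $S$ if
$f^{-1}(S)=g^{-1}(S)$ as sets. Thus $S$ is an ursim for a class of
functions if any two non-constant functions of this class which share
$S$ are equal.

\medskip

\noindent Suppose that $f$ and $g$ share $S$. Put $E=f^{-1}(S)$ and
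$P(x)=\prod_{a\in S}(x-a)$. Every disc contains finitely many points of
$E$, so a Weierstrass product gives an entire function $R$ with simple
zeros at the points of $E$ and no other zeros. The functions
\begin{equation}\label{uv}
 u=\frac{P(f)}{R}, \qquad v=\frac{P(g)}{R}
\end{equation}
are entire. Moreover $u$ divides $f'$ and $v$ divides $g'$. Hence
\begin{equation}\label{Luv}
 L_r(u)\leq L_r(f)-\log r+O(1), \qquad
 L_r(v)\leq L_r(g)-\log r+O(1).
\end{equation}
The following consequence is a variant of the argument of Adams and
Straus \cite{Adams-Straus}.

\begin{Lemma}\label{AS}
Suppose that $f$ and $g$ share a set of $n\geq 3$ points. Let $Q$ be a
polynomial in two variables of total degree at most $2$. If $Q(f,g)$
vanishes on $E$ then it vanishes identically.
\end{Lemma}

\noindent \textbf{Proof.} Put $X=\max(L_r(f),L_r(g))$. For large $r$ we
have $L_r(P(f))=nL_r(f)$ and $L_r(P(g))=nL_r(g)$. So (\ref{uv}) and
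(\ref{Luv}) give
$$ L_r(R)\geq (n-1)X+\log r+O(1). $$
On the other hand $R$ divides $Q(f,g)$. If $Q(f,g)\neq 0$ we get
$L_r(R)\leq 2X+O(1)$, which is impossible for $n\geq 3$.

\section{Main result}

\noindent The functions $f$ and $a+b-f$ always share $\{a,b\}$, also
when $a=b$. So an ursim has at least three points. We will show that one
pair of close points is essentially all that is needed to reach this
bound.

\begin{Theorem}\label{Th1}
Assume that $k$ has characteristic zero. Let $q\geq 1$ and let
$$ S=\{0,\lambda,a_1,\dots,a_q\}\subset K, $$
where $0<|\lambda|<1$, $|a_i|=1$ for all $i$, $|a_i-a_j|=1$ for $i\neq
j$, and $|a_1+\cdots+a_q|=1$. If two non-constant entire functions share
$S$, then they are equal.

\noindent In particular $\{0,\lambda,1\}$ is an ursim for entire
functions whenever $0<|\lambda|<1$.
\end{Theorem}

\noindent The choice $a_i=i$ gives such a set of any cardinality
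$q+2\geq 3$. Sections \ref{critical}--\ref{residual} contain the proof
of Theorem~\ref{Th1}. In these three sections $k$ has characteristic
zero.

\section{Critical points in a disc}
\label{critical}

\noindent For polynomials over Puiseux series the next statement is the
lemma of Kuo and Lu (\cite{Kuo-Lu}, Lemma~3.3), in the form for balls
used by Garc\'{\i}a Barroso and Gwo\'zdziewicz in \cite{GBG}. We need it
for entire functions and for discs of both kinds, so we include the
proof.

\begin{Lemma}\label{KL}
Let $h$ be a non-constant entire function, let $D$ be an open or closed
disc and put $m=\deg_D h$.
\begin{description}
\item[(i)] The derivative $h'$ has exactly $m-1$ zeros in $D$, counting
multiplicities.
\item[(ii)] If $T\subset h(D)$ has $t$ points then
$(t-1)m+1\leq\sharp\,(D\cap h^{-1}(T))\leq tm$.
\end{description}
\end{Lemma}

\noindent \textbf{Proof.} Let $c$ be a center of $D$, let $r$ be its
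radius and write $h=\sum h_i(z-c)^i$. Every positive integer has
absolute value $1$, so $|ih_i|r^{i-1}=|h_i|r^i/r$ for $i\geq 1$. Thus
the dominant terms of $h'$ are the derivatives of the dominant terms of
$h-h(c)$. This gives (i). The function $h$ takes the values of $T$
exactly $tm$ times in $D$, counting multiplicities. A point counted
$\mu$ times is a zero of $h'$ of multiplicity $\mu-1$, so (ii) follows
from (i).

\section{Common components}

\noindent We first show that two functions which share a finite set also
share the smallest closed disc containing it. We state this in a local
form, because it will be applied both to $S$ and to the pair
$\{0,\lambda\}$.

\begin{Lemma}\label{common}
Let $T\subset K$ be a set of $t\geq 2$ points and let $\Delta$ be the
smallest closed disc containing $T$. Let $f$, $g$ be non-constant entire
functions. Let $\Omega\subset K$ be a set which contains every component
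of $f^{-1}(\Delta)$ or of $g^{-1}(\Delta)$ that it meets. If
$$ \Omega\cap f^{-1}(T)=\Omega\cap g^{-1}(T), $$
then $f^{-1}(\Delta)$ and $g^{-1}(\Delta)$ have the same components in
$\Omega$.
\end{Lemma}

\noindent \textbf{Proof.} A component of $f^{-1}(\Delta)$ lying in
$\Omega$ contains a point of $f^{-1}(T)$. Hence it meets a component of
$g^{-1}(\Delta)$, which also lies in $\Omega$, and the two discs are
nested. The same holds with $f$ and $g$ exchanged. By symmetry it
suffices to exclude a strict inclusion $C\subsetneq B\subset\Omega$,
where $C$ is a component of $f^{-1}(\Delta)$ and $B$ is a component of
$g^{-1}(\Delta)$.

\medskip

\noindent Suppose that such an inclusion holds. No component of
$f^{-1}(\Delta)$ contains $B$, since it would contain $C$ strictly. So
every component of $f^{-1}(\Delta)$ which meets $B$ lies in a residue
disc of $B$.

\medskip

\noindent By minimality of $\Delta$ at least two of its residue discs
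meet $T$. Let $V$ be any residue disc of $\Delta$ which meets $T$. Then
$\sharp\,(V\cap T)\leq t-1$. Let $U$ be a residue disc of $B$ with
$g(U)=V$. It contains a point $z$ with $g(z)\in T$, and so $f(z)\in T$.
The component of $f^{-1}(\Delta)$ through $z$ lies in $U$ and contains
at least $t$ points of $f^{-1}(T)$. All of them are mapped by $g$ into
$V\cap T$. Consequently $g$ is not injective on $U$, and $\deg_U g\geq
2$.

\medskip

\noindent By Lemma~\ref{KL} the derivative $g'$ has $\deg_U
g-1\geq\frac12\deg_U g$ zeros in $U$. We add these numbers over all $U$
with $g(U)=V$, for two different choices of $V$. By
Properties~\ref{P}\,(1) we find at least $\deg_B g$ zeros of $g'$ in
$B$. But Lemma~\ref{KL} says that there are only $\deg_B g-1$ of them, a
contradiction.

\bigskip

\noindent The next lemma recovers a part of the information on
multiplicities.

\begin{Lemma}\label{equal}
Let $0<|\lambda|<1$. Let $f$, $g$ be entire functions which map an open
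disc $U$ of radius $1$ onto $U_0$. If
$$ U\cap f^{-1}(\{0,\lambda\})=U\cap g^{-1}(\{0,\lambda\}), $$
then $\deg_U f=\deg_U g$.
\end{Lemma}

\noindent \textbf{Proof.} Put $\Delta=\{|x|\leq|\lambda|\}$. A component
of $f^{-1}(\Delta)$ or of $g^{-1}(\Delta)$ cannot contain $U$, because
$U_0\not\subset\Delta$. So it lies in $U$ as soon as it meets $U$.
Lemma~\ref{common}, with $T=\{0,\lambda\}$ and $\Omega=U$, gives
\begin{equation}\label{level}
 |f(z)|\leq|\lambda| \iff |g(z)|\leq|\lambda| \qquad\mbox{for $z\in U$.}
\end{equation}

\noindent Put $m=\deg_U f$ and $m'=\deg_U g$. Let
$\beta_1,\dots,\beta_{m'}$ be the zeros of $g$ in $U$, repeated
according to multiplicity. By (\ref{level}) the points $f(\beta_j)$ lie
in $\Delta$. Since $\Delta$ has infinitely many residue discs, there is
$b\in\Delta$ such that $|f(\beta_j)-b|=|\lambda|$ for all $j$. Let
$\alpha_1,\dots,\alpha_m$ be the zeros of $f-b$ in $U$, again with
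multiplicities. By (\ref{level}) we have $|g(\alpha_i)|\leq|\lambda|$.
Applying Properties~\ref{P}\,(3) to $f$ and to $g$ we get
$$ |\lambda|^{m'}=\prod_j|f(\beta_j)-b|=\prod_{i,j}|\alpha_i-\beta_j|
   =\prod_i|g(\alpha_i)|\leq|\lambda|^m . $$
As $|\lambda|<1$, this means that $m'\geq m$. Exchanging $f$ and $g$ we
obtain the equality.

\section{Passing to the residue field}
\label{residual}

\noindent On a common component the functions $f$ and $g$ reduce to two
polynomials which share the reduction of $S$. The points $0$ and
$\lambda$ have the same residue, and this imposes conditions on the
multiplicities of these polynomials at their zeros. We now show that
these conditions force the two polynomials to be equal.

\begin{Lemma}\label{poly}
Let $\Sigma=\{0,b_1,\dots,b_q\}\subset k$ be a set of $q+1\geq 2$ points
with $b_1+\cdots+b_q\neq 0$. Let $F,G\in k[z]$ be non-constant
polynomials with $F^{-1}(\Sigma)=G^{-1}(\Sigma)=Z$. For $w\in Z$ denote
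by $m(w)$ and $m'(w)$ the multiplicities of $w$ as a root of $F-F(w)$
and of $G-G(w)$ respectively. Suppose that for every $w\in Z$
\begin{description}
\item[(a)] $m(w)=m'(w)$ if $F(w)=G(w)=0$,
\item[(b)] $m(w)<m'(w)$ if $F(w)=0$ and $G(w)\neq 0$,
\item[(c)] $m(w)>m'(w)$ if $F(w)\neq 0$ and $G(w)=0$.
\end{description}
Then $F=G$.
\end{Lemma}

\noindent \textbf{Proof.} Put $d=\deg F$ and $e=\deg G$. The hypotheses
are symmetric, so we may assume that $d\geq e$. Let $W$ be the set of
common zeros of $F$ and $G$. Put $M=\sum_{w\in W}m(w)=\sum_{w\in
W}m'(w)$ and $\Pi(x)=\prod_{b\in\Sigma}(x-b)$.

\medskip

\noindent \textbf{Claim 1.} The set $Z\setminus W$ has at most $qe$
points.

\medskip

\noindent Let $Z_1=\{w\in Z: G(w)\neq 0\}$. The sum of $m'(w)$ over
$Z_1$ is $qe$. The zeros of $F$ which are not in $W$ belong to $Z_1$,
and the sum of $m(w)$ over them is $d-M$. At each of them $m'(w)\geq
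m(w)+1$ by (b). At the other points of $Z_1$ we have $m'(w)\geq 1$.
Therefore
$$ \sharp\, Z_1\leq qe-(d-M). $$
The remaining points of $Z\setminus W$ are the zeros of $G$ which are
not in $W$, and there are at most $e-M$ of them. Adding the two bounds
we get $\sharp\,(Z\setminus W)\leq qe+e-d\leq qe$.

\medskip

\noindent \textbf{Claim 2.} $F'/\Pi(F)=G'/\Pi(G)$.

\medskip

\noindent Let $\theta$ be the difference of these two rational
functions. Its finite poles are simple and lie in $Z$. At $w\in W$ its
residue is $(m(w)-m'(w))/\Pi'(0)$, which is zero by (a). By Claim~1 the
function $\theta$ has at most $qe$ finite poles. At infinity its two
terms vanish to the orders $qd+1$ and $qe+1$, so $\theta$ vanishes there
to order at least $qe+1$. A non-zero rational function has as many zeros
as poles, hence $\theta=0$.

\medskip

\noindent \textbf{Claim 3.} $G=\zeta F+\gamma$ for some $\zeta\in k^*$
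and $\gamma\in k$.

\medskip

\noindent Comparing the leading terms at infinity in Claim~2 we see that
$d=e$ and $\zeta^q=1$, where $\zeta$ is the leading coefficient of $G$
divided by that of $F$. Put $H=G-\zeta F$, so that $\deg H<d$. Suppose
that $H$ has degree $j\geq 1$. The polynomial $\Pi$ is monic of degree
$q+1$ and $G'\Pi(F)=F'\Pi(G)$. Hence
$$ \deg\,(G'F^{q+1}-F'G^{q+1})\leq (q+1)d-1. $$
On the other hand, substituting $G=\zeta F+H$ and using $\zeta^q=1$ we
get
$$ G'F^{q+1}-F'G^{q+1}=F^q\bigl(H'F-(q+1)F'H\bigr)+\cdots, $$
where the dots stand for terms of degree at most $qd+2j-1$. Since
$j-(q+1)d\neq 0$ in $k$, the first term has degree exactly $(q+1)d+j-1$.
This number exceeds both $qd+2j-1$ and $(q+1)d-1$, a contradiction. So
$H$ is constant.

\medskip

\noindent By Claim~3 we have $m(w)=m'(w)$ for all $w\in Z$. Then (b)
shows that every zero of $F$ is a zero of $G$, which gives $\gamma=0$.
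Now $\zeta\Sigma=\zeta F(Z)=G(Z)=\Sigma$. The sum of the elements of
$\Sigma$ is not zero, so $\zeta=1$ and $F=G$.

\bigskip

\noindent \textbf{Proof of Theorem \ref{Th1}.} Let $f$ and $g$ share
$S$, and put $E=f^{-1}(S)$. The smallest closed disc containing $S$ is
the closed unit disc $\Delta$. By Lemma~\ref{common}, with $T=S$ and
$\Omega=K$, the sets $f^{-1}(\Delta)$ and $g^{-1}(\Delta)$ have the same
components. Let $B$ be one of them. We will prove that
\begin{equation}\label{close}
 |f(z)-g(z)|<1 \qquad\mbox{for $z\in B$.}
\end{equation}

\noindent After an affine change of the variable $z$ we may assume that
$B$ is the closed unit disc. Let $F,G\in k[z]$ be the reductions of $f$
and $g$, and put $\Sigma=\{0,\bar a_1,\dots,\bar a_q\}$. This set has
$q+1$ points and their sum is not zero. By Properties~\ref{P}\,(2) both
$F^{-1}(\Sigma)$ and $G^{-1}(\Sigma)$ are equal to $Z=\{w\in k: U_w\cap
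E\neq\emptyset\}$. Moreover, in the notation of Lemma~\ref{poly},
$$ m(w)=\deg_{U_w}f, \qquad m'(w)=\deg_{U_w}g. $$

\noindent Let $w\in Z$. If $F(w)=G(w)=0$, then $f$ and $g$ map $U_w$
onto $U_0$, and $U_0\cap S=\{0,\lambda\}$. So Lemma~\ref{equal} gives
condition (a). If $F(w)=0$ and $G(w)\neq 0$, then $f(U_w)$ contains two
points of $S$ while $g(U_w)$ contains only one. Applying
Lemma~\ref{KL}\,(ii) to $f$ and to $g$ we get
$$ m(w)+1\leq\sharp\,(U_w\cap E)\leq m'(w). $$
This is condition (b), and (c) follows by symmetry. By Lemma~\ref{poly}
we have $F=G$, which proves (\ref{close}).

\medskip

\noindent Every point $z\in E$ lies in some component $B$. By
(\ref{close}) either $f(z)=g(z)$ or $\{f(z),g(z)\}=\{0,\lambda\}$. Thus
the function
$$ (f-g)(f+g-\lambda) $$
vanishes on $E$. By Lemma~\ref{AS} it vanishes identically. At a point
where $f=a_1$ we also have $g=a_1$, and the second factor takes there
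the value $2a_1-\lambda\neq 0$. Hence $f=g$.

\begin{Remark}
The condition on $a_1+\cdots+a_q$ cannot be omitted from
Theorem~\ref{Th1}. The set $\{0,\lambda,1,\lambda-1\}$ satisfies all the
other conditions, and it is shared by $f$ and $\lambda-f$.
\end{Remark}

\begin{Remark}
Polynomials which share a set need not have the same degree. A known
example is given by $\frac12(z^3-3z)$ and $\frac13(2z^2-5)$. For both of
them the preimage of $\{-1,1\}$ is $\{-2,-1,1,2\}$. So in
Lemma~\ref{poly} even the equality $d=e$ depends on the conditions
{\rm (a)--(c)}.
\end{Remark}

\begin{Remark}\label{wild}
If $k$ has characteristic $p>0$, then Lemma~\ref{KL} is false. The
function $z^p-z$ has degree $p$ on the closed unit disc, and its
derivative has no zeros there.
\end{Remark}

\section{Unique range sets with a transcendental point}

\noindent To apply Theorem~\ref{Th1} to complex polynomials we choose an
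absolute value for which two points of the given set are close.

\begin{Corollary}\label{Cor1}
Let $\mathbf F$ be an algebraically closed field of characteristic zero.
Let $S\subset\mathbf F$ be a finite set of at least three points, one of
which is transcendental over the field generated by the others. Then $S$
is an ursim for $\mathbf F[z]$.

\noindent In particular an ursim of $n$ points for $\mathbf C[z]$ exists
if and only if $n\geq 3$.
\end{Corollary}

\noindent \textbf{Proof.} Write $S=S'\cup\{s\}$, where $s$ is
transcendental over $\mathbf Q(S')$. The set $S'$ has at least two
points, so one of them is different from the arithmetic mean of $S'$.
Subtracting this point from all the points of $S$, we may assume that
$S'=\{0,a_1,\dots,a_q\}$ with $a_1+\cdots+a_q\neq 0$.

\medskip

\noindent Let $f,g\in\mathbf F[z]$ be non-constant polynomials which
share $S$. Let $\mathbf F_0$ be the subfield generated by $S$, by
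$f^{-1}(S)$ and by the coefficients of $f$ and $g$. Choose a
transcendence basis $s,t_1,\dots,t_l$ of $\mathbf F_0$ over $\mathbf
Q(S')$ and put $k_0=\mathbf Q(S')(t_1,\dots,t_l)$. Consider the $s$-adic
absolute value of $k_0(s)$, which is trivial on $k_0$, and extend it to
the finite extension $\mathbf F_0$. Embed the valued field $\mathbf F_0$
in a complete algebraically closed field $K$.

\medskip

\noindent The residue field of $K$ has characteristic zero, and $S$
satisfies the hypotheses of Theorem~\ref{Th1} with $\lambda=s$. For
$a\in S$ the polynomials $f-a$ and $g-a$ split over $\mathbf F_0$, so
$f$ and $g$ still share $S$ in $K$. By Theorem~\ref{Th1} they are equal.

\begin{Example}
A non-constant complex polynomial is determined by the set of points at
which it takes one of the values $0$, $1$, $\pi$.
\end{Example}

\noindent In turn Corollary~\ref{Cor1} can be applied over the residue
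field. This gives further sets of three points for entire functions.

\begin{Corollary}\label{Cor2}
Assume that $k$ has characteristic zero and let $\lambda\in
K\setminus\{0,1\}$. Then $\{0,1,\lambda\}$ is an ursim for entire
functions, except possibly when $|\lambda|=|\lambda-1|=1$ and
$\bar\lambda$ is algebraic over $\mathbf Q$.
\end{Corollary}

\noindent \textbf{Proof.} The property of being an ursim is invariant
under affine maps. If $|\lambda|<1$ we apply Theorem~\ref{Th1}. The
cases $|\lambda-1|<1$ and $|\lambda|>1$ reduce to this one by the maps
$x\mapsto 1-x$ and $x\mapsto x/\lambda$.

\medskip

\noindent It remains to consider $|\lambda|=1$ with $\bar\lambda$
transcendental. Let $f$ and $g$ share $\{0,1,\lambda\}$. By
Lemma~\ref{common} their preimages of the closed unit disc have the same
components. As in the proof of Theorem~\ref{Th1}, the reductions of $f$
and $g$ on each component share $\{0,1,\bar\lambda\}$. By
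Corollary~\ref{Cor1} these reductions are equal. The three points have
distinct residues, so $f-g$ vanishes on $f^{-1}(\{0,1,\lambda\})$.
Lemma~\ref{AS} gives $f=g$.

\section{Unique range sets in arbitrary residue characteristic}

\noindent From now on $k$ may have any characteristic, for instance $K$
may be $\mathbf C_p$. In view of Remark~\ref{wild} we no longer locate
the critical points, and we use only the estimates of
Section~\ref{growth}. As in the work of Yi \cite{Yi} on complex entire
functions, we take for $S$ the zero set of a trinomial.

\begin{Theorem}\label{Th2}
Let $n\geq 5$ and let $c\in K$ satisfy $c^n\neq c$. Then the polynomial
$$ P(x)=x^n-nx+(n-1)c $$
has $n$ distinct roots, and they form an ursim for entire functions on
$K$.
\end{Theorem}

\noindent \textbf{Proof.} We have
\begin{equation}\label{Euler}
 xP'(x)-nP(x)=n(n-1)(x-c).
\end{equation}
So a multiple root of $P$ would be equal to $c$. Since $P(c)=c^n-c\neq
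0$, the roots are simple. Let $f$ and $g$ share the set of these roots,
and let $u$, $v$ be given by (\ref{uv}). Consider the meromorphic
function
$$ \varphi=\frac{P(f)/f^n}{P(g)/g^n}=\frac{u\,g^n}{v\,f^n}. $$

\noindent \textbf{Claim.} $\varphi=1$.

\medskip

\noindent The second expression for $\varphi$ shows that
$\Psi=fguv\,\varphi'/\varphi$ is an entire function. The first one,
together with (\ref{Euler}), gives
\begin{equation}\label{logder}
 \frac{\varphi'}{\varphi}=n(n-1)\left(\frac{(f-c)f'}{fP(f)}
   -\frac{(g-c)g'}{gP(g)}\right).
\end{equation}

\noindent Fix a large $r$ and put $X=L_r(f)$, $Y=L_r(g)$. Exchanging $f$
and $g$ only changes the sign of $\Psi$, so in estimating $L_r(\Psi)$ we
may assume that $X\geq Y\geq 0$. From (\ref{logder}), (\ref{Luv}) and
(\ref{uv}) respectively we get
\begin{eqnarray*}
 L_r(\varphi'/\varphi) &\leq& -(n-1)Y-\log r, \\
 L_r(u) &\leq& X-\log r+O(1), \\
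 L_r(v) &=& L_r(u)-n(X-Y).
\end{eqnarray*}
Consequently
\begin{eqnarray*}
 L_r(\Psi) &\leq& X+Y+2X-n(X-Y)-(n-1)Y-3\log r+O(1) \\
           &=& (3-n)X+2Y-3\log r+O(1) \\
           &\leq& (5-n)X-3\log r+O(1).
\end{eqnarray*}
Since $n\geq 5$, we see that $L_r(\Psi)$ tends to $-\infty$. For a
non-zero entire function $L_r$ is non-decreasing, so $\Psi=0$. As $K$
has characteristic zero, $\varphi$ is constant. Finally both
$L_r(P(f)/f^n-1)$ and $L_r(P(g)/g^n-1)$ tend to $-\infty$, hence the
constant is $1$.

\medskip

\noindent The Claim can be written as
\begin{equation}\label{final}
 \bigl(nf-(n-1)c\bigr)\,g^n=\bigl(ng-(n-1)c\bigr)\,f^n .
\end{equation}
Since $c\neq 0$, it follows that $f$ and $g$ have the same zeros with
the same multiplicities. Thus $g=\zeta f$ for some $\zeta\in K^*$. Now
(\ref{final}) becomes
$$ \zeta^n\bigl(nf-(n-1)c\bigr)=n\zeta f-(n-1)c . $$
The function $f$ is not constant, so $\zeta^n=\zeta$ and $\zeta^n=1$.
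Therefore $\zeta=1$ and $f=g$.

\begin{Example}
For every prime $p$ the five roots of $x^5-5x+8$ form an ursim for
entire functions on $\mathbf C_p$. Embedding $\overline{\mathbf Q}$ in
$\mathbf C_p$ we see that they also form an ursim for $\overline{\mathbf
Q}[z]$, a case in which Corollary~\ref{Cor1} does not apply.
\end{Example}

\bigskip

\noindent {\bf Conclusion.-} For complex polynomials, and for entire
functions in residue characteristic zero, ursims of $n$ points exist
exactly when $n\geq 3$. So for these classes the least size of a unique
range set is the same whether multiplicities are counted or not. In
positive residue characteristic the least size of an ursim for entire
functions is $3$, $4$ or $5$, and we have not decided which. We also do
not know whether every finite set without affine symmetries is an ursim
for $\mathbf C[z]$. By \cite{OPZ} a counterexample would need two
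polynomials of different degrees. By Corollary~\ref{Cor1} each point of
the set would have to be algebraic over the field generated by the
others.

\end{document}
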